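\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
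\newcommand{\lv}{\mathsf{v}}
\newcommand{\lp}{\mathsf{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\quot}{\mathsf{Quot}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}

\title{Bott's theorem for Quot schemes on $\bP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute higher cohomology groups of tautological bundles on the Quot schemes of rank $r$ quotients of a balanced rank $n$ bundle $V$ on $\bP^1$, with no bound on the size of the weights. When $V$ has enough summands of each of its two degrees, we determine every cohomology group, for every highest weight, of a pair of tautological bundles whose Schur functors generate the derived category. For any balanced $V$, including the trivial bundle, we show that the polynomial Schur functors of this pair have cohomology only in degrees divisible by $n-r-1$. In both cases we give a character formula for each group.
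\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a vector bundle of rank $n$ on $\bP^1$, and let $\quot_d=\quot_d(\bP^1,V,r)$ be the Quot scheme of quotients of $V$ of rank $r<n$ and degree $d$. The product $\quot_d\times\bP^1$ carries a universal sequence
\[
0\to\cS\to V\to\cQ\to0,
\]
where pullbacks from $\bP^1$ are suppressed. If $\pi$ is the projection to $\quot_d$, a bundle $L$ on $\bP^1$ gives tautological complexes
\[
L^{\{d\}}=R\pi_*(L\otimes\cS),\qquad L^{[d]}=R\pi_*(L\otimes\cQ).
\]

For trivial $V$ and $d=0$ the Quot scheme is a Grassmannian, where the Borel--Weil--Bott theorem has two halves. The first describes global sections for dominant weights. The second, due to Bott \cite{Bott}, handles all other weights. For instance, $\bS^\beta\cS^\vee$ has cohomology only in one of the degrees $0,r,\dots,(n-r)r$, and this group is known explicitly.

For $d>0$, earlier work is mostly about the first half and about vanishing. The case $r=0$ is treated in \cite{OS,MOS,Krug,MN}, and Euler characteristics for $r>0$ are computed in \cite{OS,SZ}. The closest work is that of Gautam, Lin and Sinha \cite{GLS}. They determine, for any $r$, the cohomology of Schur functors of tautological complexes when the partitions have bounded size. Dual bundles are allowed if the corresponding partitions have first row shorter than $n-r$. Their last example shows that new higher cohomology appears when this condition fails. In this article we prove analogues of the second half of the classical theorem.

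\subsection{Cohomology of tautological bundles}
We assume throughout that $\quot_d$ is nonempty and that $V$ is balanced, which means general of its rank and degree. After a twist,
\[
V=V_0\otimes\cO\oplus V_1\otimes\cO(-1),\qquad \dim V_i=n_i.
\]
The trivial bundle is the case $n_1=0$. On each fiber of $\pi$, the bundle $\cS^\vee$ has rank and degree
\[
k:=n-r,\qquad e:=d+n_1.
\]
We work with the tautological bundles
\[
\cA=\pi_*\bigl(\cS^\vee(-1)\bigr),\qquad \cB=\pi_*\cS^\vee,
\]
of ranks $e$ and $e+k$. Their duals are $\cO(-1)^{\{d\}}[1]$ and $\cO(-2)^{\{d\}}[1]$. A representation $E$ of $G=\GL_e\times\GL_{e+k}$, applied to $(\cA,\cB)$, gives a bundle $\cV_E$. The irreducible representations give
\[
\bS^\alpha\cA\otimes\bS^\beta\cB,
\]
where $\alpha$ and $\beta$ are non-increasing sequences of integers of any sign. These bundles generate the derived category of $\quot_d$, and every line bundle is one of them. Their cohomology groups are representations of $\Gamma=\mathrm{SL}_2\times\GL(V_0)\times\GL(V_1)$. We write $t^{\pm1}$, $x_s$ and $y_s$ for the weights of $H^0(\cO(1))$, $V_0$ and $V_1$.

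The answer is expressed through words. Let $w$ be a word with $e$ letters $\la$, $e+k$ letters $\lb$ and one letter $\lv$. Attach variables $a_1,\dots,a_e$ to the letters $\la$, variables $b_1,\dots,b_{e+k}$ to the letters $\lb$, and the number $1$ to $\lv$. Expand
\begin{equation}\label{eq:integrand}
\frac{\ch E(a,b)\;\prod_{i\ne i'}(1-a_i/a_{i'})\prod_{j\ne j'}(1-b_j/b_{j'})}
{\prod_{i,j}(1-ta_i/b_j)(1-t^{-1}a_i/b_j)\prod_{j,s}(1-x_s^{-1}b_j^{-1})\prod_{i,s}(1-y_s^{-1}a_i^{-1})}
\end{equation}
in the region where the quantity attached to each letter is much smaller than the one attached to the next. Let $I_E(w)$ be the constant term in $a$ and $b$. It is a Laurent polynomial in $t,x,y$, and we extend $I_E$ linearly.

In the completed free algebra on $\la$ and $\lb$, put $\lp_0=\lb$ and $\lp_{j+1}=\frac12[[\la,\lb],\lp_j]$, and define
\begin{equation}\label{eq:Theta}
\Theta(z)=\exp\bigl((1-z)\la\bigr)\,\exp\Bigl(\sum_{j\ge0}z^j\lp_j\Bigr)\exp\bigl((z^2-z)\la\bigr).
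\end{equation}
Let $\Theta^{k,e}_m$ and $\bar\Theta^{k,e}_m$ be the parts with $e$ letters $\la$ and $e+k$ letters $\lb$ of the coefficient of $z^m$ in $\Theta(z)$ and in $\Theta(z)^{-1}$, respectively.

Call a pair $(\rho,f)$ \emph{admissible} if it is $(0,0)$ or $(k,e)$, or if $0<\rho<k$ and $0\le f\le e$. An \emph{index} is a tuple $(\rho,f,l,m)$ with $(\rho,f)$ admissible, $0\le l\le 2f$ and $0\le m\le2(e-f)$. Its \emph{degree} is
\begin{equation}\label{eq:degree}
rf+\rho(r+d)-l(\rho-1)+m(k-\rho-1).
\end{equation}

Our main result places no condition on the weights.

\begin{theorem}\label{thm:main}
Suppose that $n_0\ge e+k$, and that either $n_1\ge e$ or $k\le2$. For every representation $E$ of $G$ and every $p$,
\[
\ch H^p(\quot_d,\cV_E)=(-1)^p\sum I_E\bigl(\bar\Theta^{\rho,f}_l\;\lv\;\Theta^{k-\rho,\,e-f}_m\bigr),
\]
where the sum runs over the indices of degree $p$. Moreover, $H^p(\quot_d,\cV_E)\ne0$ for some $E$ if and only if $p$ is the degree of an index.
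\end{theorem}

For the Grassmannian the indices are $(\rho,0,0,0)$, and \eqref{eq:degree} gives Bott's degrees $\rho r$. The indices with $\rho=0$ control a large set of weights with no assumption on $n$, $r$ or $d$.

\begin{theorem}\label{thm:alld}
Let $V$ be any balanced bundle. Suppose that
\begin{itemize}[leftmargin=2em]
\item[(i)] $p<r+d$ and $E$ is arbitrary; or
\item[(ii)] $p$ is arbitrary, and the negative entries of each weight of $E$ have sum at least $-(r+d)$.
\end{itemize}
Then
\begin{equation}\label{eq:alld}
\ch H^p(\quot_d,\cV_E)=(-1)^p\sum_{m\,:\,m(k-1)=p}I_E\bigl(\lv\,\Theta^{k,e}_m\bigr).
\end{equation}
In particular, for all partitions $\alpha$ and $\beta$, the bundle $\bS^\alpha\cA\otimes\bS^\beta\cB$ has cohomology only in degrees divisible by $n-r-1$.
\end{theorem}

Thus for fixed $V$ and $r$, any fixed cohomological degree is covered for all weights once $d$ is large. Under a size bound of the kind used in \cite{GLS}, the same answer holds for any number of line bundles.

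\begin{theorem}\label{thm:multi}
Let $V$ be any balanced bundle, and let $L_1,\dots,L_s$ be line bundles of degrees at least $-1$. Let $\nu^1,\dots,\nu^s$ be partitions of total size at most $e+2k$. Then
\[
\bigotimes_{i=1}^s\bS^{\nu^i}\pi_*(\cS^\vee\otimes L_i)
\]
has cohomology only in degrees divisible by $n-r-1$. Each group is given by \eqref{eq:alld}, where $E$ is the virtual representation obtained by substituting $H^\bullet(L_i)\otimes\cB-H^\bullet(L_i(-1))\otimes\cA$ for $\pi_*(\cS^\vee\otimes L_i)$.
\end{theorem}

\begin{rem}
Theorem~\ref{thm:main} applies to subsheaves of every rank $k$ and every degree $-e$, provided $n_0$ and $n_1$ are large enough. For trivial $V$ and $d>0$ it applies only when $k\le2$ and $n\ge d+k$. In the remaining cases we do not determine the groups outside the range of Theorem~\ref{thm:alld}. Our theorems also do not contain those of \cite{GLS}, which allow unbalanced $V$ and treat $L^{[d]}$ for every $L$.
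\end{rem}

\subsection{Extension groups}
Since $\Ext^p(\cV_E,\cV_{E'})=H^p(\cV_{E^\vee\otimes E'})$, Theorem~\ref{thm:main} computes all extension groups between the bundles $\cV_E$. For trivial $V$ we have $\cO(-1)^{[d]}=\cA^\vee$, so Theorem~\ref{thm:alld}(ii) gives the following.

\begin{cor}
Let $V$ be trivial and $L=\cO(-1)$. For any partition $\nu$ and any partition $\lambda$ with $|\lambda|\le r+d$, the group $\Ext^p(\bS^\nu L^{[d]},\bS^\lambda L^{[d]})$ is given by \eqref{eq:alld}. It vanishes unless $n-r-1$ divides $p$.
\end{cor}

For comparison, \cite[Theorem~1.8]{GLS} concerns $\deg L\ge d$, and bounds both the size and the first row of $\nu$.

\subsection{Relation to local cohomology}
The divisibility by $k-1$ comes from a statement about pencils of matrices.

\begin{theorem}\label{thm:pencil}
Let $k\ge1$, and let $U$ be the variety of maps $\cO(-1)^{\oplus e}\to\cO^{\oplus(e+k)}$ that are injective at every point of $\bP^1$. Then $H^p(U,\cO_U)\ne0$ if and only if $p=m(k-1)$ with $0\le m\le2e$.
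\end{theorem}

This locates the local cohomology of a polynomial ring along a resultant variety. The characters are computed in Proposition~\ref{prop:symbolU}. The case $e=1$ concerns maximal minors, for which see Witt \cite{Witt} and Raicu, Weyman and Witt \cite{RWW}. The case $e=2$ is part of the work of L\H{o}rincz and Perlman \cite{LP}, who use that there are finitely many orbits. For large $e$ there are infinitely many.

\subsection{Proof strategy}
We write $\quot_d=\Omega/G$ with $\Omega$ open in a vector space. The groups $H^p(\Omega,\cO)$ contain the cohomology of all the $\cV_E$ at once. They are $\cD$-modules, so they are governed by the perverse cohomology of the extension by zero of $\bC_\Omega$. This use of $\cD$-modules on an unstable locus goes back to Van den Bergh \cite{VdB}; see also \cite{Raicu}.

Two conditions define $\Omega$: the pencil presenting $S^\vee$ must be injective at every point, and $S\to V$ must be injective. In Section~\ref{sec:pencils} we treat the first by inclusion--exclusion in the style of Vassiliev \cite{Vas,DH}. Its terms are the exterior powers of one complex $\tau$. The key observation is that every exterior power is perverse up to shift. The characters then come from Lusztig's theory \cite{Lusztig} and an identity of $2\times2$ matrices.

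In Section~\ref{sec:two} we treat the second condition. It produces one term for each rank $\rho$ and degree $-f$ of the kernel of $S\to V$. A smallness argument shows that these terms cannot cancel. Each contains one unknown complex, which is independent of $V$. We identify its cohomology by applying Serre duality to a Quot scheme with $n_0,n_1\gg0$.

\medskip
\noindent\textbf{Assumptions on characteristic.} We work over $\bC$. The proofs use the Riemann--Hilbert correspondence and the exactness of $G$-invariants.

\section{Preliminaries}
\subsection{Pencils}\label{sec:kron}
Put $A=\bC^e$, $B=\bC^{e+k}$ and
\[
R=R_{k,e}=\Hom\bigl(A\otimes\cO(-1),\,B\otimes\cO\bigr).
\]
Here $k$ may be any integer with $e+k\ge0$. A point $\psi\in R$ is a representation $M$ of the Kronecker quiver, which we call a module. Beilinson's derived equivalence \cite{Bei} identifies $M$ with the cone of $\psi$. Thus
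\begin{equation}\label{eq:split}
M\cong\cE\oplus\cT\oplus\cN[1],
\end{equation}
where $\cE$ is a globally generated bundle, $\cT$ is torsion, and $\cN=\ker\psi$ is a sum of line bundles of negative degrees. Each of $\cN[1]$ and $\cT\oplus\cN[1]$ is a step of the Harder--Narasimhan filtration of $M$, so it is the only submodule with its dimension vector. Fixing either dimension vector gives a locally closed stratum of $R$; see \cite{Reineke}.

Let $U=U_{k,e}\subset R$ be the open set where $\cT=\cN=0$. A globally generated bundle has the canonical resolution
\[
0\to H^0(\cE(-1))\otimes\cO(-1)\to H^0(\cE)\otimes\cO\to\cE\to0,
\]
which exists in families \cite[Proposition~1.1]{Stromme}. So $[U/G]$ is the stack of globally generated bundles of rank $k$ and degree $e$.

\subsection{The Quot scheme as a quotient}
A family of quotients of $V$ is the same as a family of bundles $S$ with maps $S\to V$ that are injective as maps of sheaves on each fiber. The dual $\cE=S^\vee$ is then globally generated, and
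\[
\Hom(S,V)=F:=A\otimes V_1\oplus B\otimes V_0 .
\]
Put $W=R\oplus F$, and let $\Omega\subset U\times F$ be the open set where $S\to V$ is injective. Then $\Omega\to\quot_d$ is a principal $G$-bundle, and
\begin{equation}\label{eq:descent}
H^p(\quot_d,\cV_E)=\bigl(H^p(\Omega,\cO)\otimes E\bigr)^G .
\end{equation}
In particular $\quot_d$ is smooth of dimension $\dim F-k^2$, with canonical bundle $\cV_{\det W^\vee}$. Since $\Omega$ is open in a vector space, the $\cV_E$ generate the derived category and include all line bundles. A quotient $Q$ of $V$ has $H^1(Q)=0$, so $r+d=\chi(Q)\ge0$.

\subsection{Constructible sheaves and $\cD$-modules}
For a locally closed subset $Z$ of a smooth variety $X$, we write $\bC_Z$ for its constant sheaf extended by zero. Let $\cM$ be the contravariant Riemann--Hilbert equivalence from constructible complexes to regular holonomic complexes, normalized by $\cM(\bC_X)=\cO_X$. We use the following properties \cite[Chapters~7 and~8]{HTT}.
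\begin{itemize}[leftmargin=3em]
\item[(M1)] For $g\colon X\to X'$ we have $\cM(Rg_!K)=g_+\cM(K)[\dim X-\dim X']$. In particular $\cM(\bC_\Omega)=R\Gamma(\Omega,\cO)$ on the affine space $W$.
\item[(M2)] $\cM$ takes pullbacks and tensor products to derived pullbacks and tensor products of $\cO$-modules.
\item[(M3)] $\cM(K)$ lies in degrees $\ge c$ if and only if the support of $\cH^i(K)$ has codimension at least $i+c$ for all $i$. It is concentrated in degree $c$ if and only if $K[\dim X-c]$ is perverse.
\end{itemize}
All our constructions are equivariant for $G\times\Gamma$ or for a Levi subgroup. These groups are connected, so $\cD$-linear maps between equivariant $\cD$-modules are equivariant.

Let $N$ be an equivariant complex of $\cD$-modules on $W$, and let $\sigma$ be a linear combination of words. We say that $N$ \emph{has symbol} $\sigma$ if, for every $E$, the spaces $(\cH^pN\otimes E)^G$ are finite-dimensional and
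\[
\sum_p(-1)^p\ch(\cH^pN\otimes E)^G=I_E(\sigma).
\]
We use the same term on $R$. There the words have no letter $\lv$, and the factors of \eqref{eq:integrand} involving $x$ and $y$ are omitted.

\subsection{Parabolic induction}
A cocharacter $\lambda$ of $G$ splits $W$ as $W_-\oplus W_0\oplus W_+$ by the sign of the weight, and likewise $\fg$. Let $P\supset G_0$ be the subgroups with Lie algebras $\fg_0\oplus\fg_+$ and $\fg_0$. Consider the proper map
\[
\mu\colon\widetilde W=G\times^P(W_0\oplus W_+)\to W,\qquad c:=\dim W-\dim\widetilde W=\dim W_--\dim\fg_- .
\]
A $G_0$-equivariant constructible complex $K$ or $\cD$-module $N$ on $W_0$ pulls back to an object $\widetilde K$ or $\widetilde N$ on $\widetilde W$. Put
\[
\Ind K=R\mu_*\widetilde K,\qquad \Ind N=\mu_+\widetilde N[-c].
\]
By (M1) and (M2), $\cM(\Ind K)$ is a successive extension of the complexes $\Ind(\cH^i\cM(K))[-i]$. The same definitions apply with $R$ in place of $W$.

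We need two examples. A word $w$ in $\la,\lb$ orders the basis vectors of $A\oplus B$. For a cocharacter whose weights increase strictly along $w$, we get a complex $\cL_w=\Ind\bC$ on $R$. Its stalk at $M$ is the cohomology of the variety of composition series of $M$ whose factors spell $w$ from top to bottom.

For an admissible pair, write $A=\bar A\oplus A'$ and $B=\bar B\oplus B'$ with $\dim\bar A=f$ and $\dim\bar B=f+\rho$. Let $\lambda_{\rho,f}$ have weight $-1$ on $\bar A\oplus\bar B$ and weight $0$ on $A'\oplus B'$. Then
\[
W_0=R_{\rho,f}\times R_{k-\rho,e-f}\times F',\qquad F'=A'\otimes V_1\oplus B'\otimes V_0,
\]
and a count of dimensions gives
\begin{equation}\label{eq:c}
c=c_{\rho,f}=rf+\rho(r+d+\rho).
\end{equation}

\begin{lemma}\label{lem:ind}
\leavevmode
\begin{itemize}[leftmargin=2em]
\item[(i)] $\cM(\cL_w)$ has symbol $w$.
\item[(ii)] If $\cD$-modules $N'$ on $R_{\rho,f}$ and $N''$ on $R_{k-\rho,e-f}$ have symbols $\sigma'$ and $\sigma''$, then $\Ind(N'\boxtimes N''\boxtimes\cO_{F'})$ has symbol $\sigma'\lv\sigma''$.
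\item[(iii)] Suppose the weights of $\lambda$ on $W$ and $\fg$ lie in $\{-1,0,1\}$, and its weights on $E$ are less than $c$. Then $(\Ind N\otimes E)^G$ is acyclic for every $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Factor $\mu$ through the closed embedding into $G/P\times W$. The direct image of $\widetilde N$ under this embedding is a homogeneous quasi-coherent sheaf on $G/P$. Its fiber, as a representation of $G_0$, is $N\otimes\Sym(W_+^\vee\oplus W_-)\otimes\det W_-$. The direct image along $G/P$ is computed by the de Rham complex. The $G$-invariant cohomology of a homogeneous sheaf is the $G_0$-invariant Lie algebra cohomology of $\fg_+$ with values in its fiber. Hence finitely many spectral sequences lead from the spaces
\begin{equation}\label{eq:E1}
\Bigl(N\otimes\Sym(W_+^\vee\oplus W_-)\otimes\det W_-\otimes{\textstyle\bigwedge^i}(\fg_-\oplus\fg_+)^\vee\otimes E\Bigr)^{G_0},
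\end{equation}
placed in degree $i+\dim W_--2\dim\fg_-$, to the cohomology of $(\Ind N\otimes E)^G$.

The cocharacter $\lambda$ acts trivially on $W_0$, hence on $N$. It has negative weights on $W_+^\vee\oplus W_-$, so only finitely many symmetric powers contribute to \eqref{eq:E1}. In the alternating sum of characters, a torus weight $\xi$ of $W_+$ contributes $\sum_{i\ge0}\xi^{-i}$, and one of $W_-$ contributes $-\sum_{i\ge1}\xi^i$. These are the two expansions of $1/(1-\xi^{-1})$ that occur in \eqref{eq:integrand}. The exterior algebra supplies the factors of the numerator for the roots outside $G_0$. This proves (i). It also proves (ii), since the scalars of $A'\oplus B'$ act trivially on $N'\boxtimes N''$, so that only finitely many graded pieces of $\cO(F')$ contribute.

For (iii), the weights of $\lambda$ on the product of the factors other than $E$ in \eqref{eq:E1} are at most $\dim\fg_--\dim W_-=-c$. So there are no invariants.
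\end{proof}

The estimate in (iii) is the one used by Teleman in \cite{Teleman}.

\section{Cohomology of the space of pencils}\label{sec:pencils}
\subsection{Exterior powers}
Assume $k\ge1$, and consider
\[
Y=\{(\psi,x,[a])\in R\times\bP^1\times\bP(A):\psi_x(a)=0\}.
\]
It is a vector bundle over $\bP^1\times\bP(A)$ and has dimension $\dim R-k$ (it is empty if $e=0$). Let $\tau$ be the derived pushforward of $\bC_Y$ to $R$. Let $\wedge^m\tau$ be the sign-isotypic summand of $\tau^{\otimes m}$. Its stalk cohomology at $\psi$ is $\wedge^mH^\bullet(Y_\psi)$.

For $\psi$ as in \eqref{eq:split}, let $\rho$ be the rank of $\cN$, and let $t_x$ be the number of indecomposable summands of $\cT$ at $x$. Then $\dim\ker\psi_x=\rho+t_x$. So $Y_\psi$ is the union of $\bP(\cN)$ and of one affine cell of each dimension $\rho,\dots,\rho+t_x-1$ for every $x$. Its cohomology is even, of total dimension
\begin{equation}\label{eq:chi}
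\chi(Y_\psi)=2\rho+\sum_xt_x\le2e .
\end{equation}
The inequality holds because each indecomposable summand of $\cN$ or $\cT$ contributes at least one to $\dim A$.

\begin{prop}\label{prop:perverse}
The complex $\cM(\wedge^m\tau)$ is concentrated in degree $mk$.
\end{prop}

\begin{proof}
Partition $R$ into finitely many constructible sets by fixing $\cE$, $\cN$ and the Jordan types of $\cT$, and letting the $s$ points in the support of $\cT$ move. The $G$-orbit of $M$ has codimension $\dim\Ext^1(M,M)$. This group contains
\[
\Hom(\cN,\cE)\oplus\Hom(\cN,\cT)\oplus\Ext^1(\cT,\cE)\oplus\Ext^1(\cT,\cT).
\]
As $\cE$ has rank $k+\rho$, these summands have dimensions at least $2\rho(k+\rho)$, $\rho\sum t_x$, $(k+\rho)\sum t_x$ and $\sum t_x^2$. Since $s\le\sum t_x$, the set containing $\psi$ has codimension at least
\begin{equation}\label{eq:codim}
2\rho(k+\rho)+\sum_xt_x(2\rho+k+t_x-1).
\end{equation}
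On the other hand, the degrees of a homogeneous basis of $H^\bullet(Y_\psi)$ add up to $2\rho^2+\sum_xt_x(2\rho+t_x-1)$. By \eqref{eq:chi}, the sum of $\deg+k$ over this basis is exactly \eqref{eq:codim}. If $\wedge^mH^\bullet(Y_\psi)$ is nonzero in degree $i$, then $i+mk$ is a partial sum of the same positive terms. So $i+mk$ is at most \eqref{eq:codim}. By (M3), $\cM(\wedge^m\tau)$ lies in degrees $\ge mk$.

The complex $\tau[\dim R-k]$ is Verdier self-dual, because $Y$ is smooth and proper over $R$. The case $m=1$ of the estimate therefore shows that it is perverse, so $\cM(\tau)$ is concentrated in degree $k$. By (M2), $\cM(\wedge^m\tau)$ is a summand of the $m$-th derived tensor power of $\cM(\tau)$ over $\cO_R$. Hence it lies in degrees $\le mk$.
\end{proof}

We write $N_m$ for the $\cD$-module $\cH^{mk}\cM(\wedge^m\tau)$.

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
Represent the unit $\bC_R\to\tau$ by a map of complexes of sheaves. Exterior multiplication by it gives a double complex
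\[
\bC_R\to\tau\to\wedge^2\tau\to\dots\to\wedge^{2e}\tau .
\]
Over $U$ all terms but the first are acyclic. At $\psi\notin U$ the stalk cohomologies form the Koszul complex of the nonzero vector $1\in H^\bullet(Y_\psi)$. By \eqref{eq:chi} no term of it is missing, so it is exact. The total complex is therefore $\bC_U$.

It follows that $R\Gamma(U,\cO)$ is a successive extension of the complexes $N_m[-m(k-1)]$ for $0\le m\le2e$. These are nonzero, because $Y_0=\bP^1\times\bP(A)$ has total Betti number $2e$. For $k=1$ they all lie in degree zero. For $k\ge2$ they lie in distinct degrees. In the filtration of $R\Gamma(U,\cO)$, the terms with smaller $m$ are subobjects and those with larger $m$ are quotients. A connecting map raises the degree and lowers $m$, so it vanishes. Thus
\begin{equation}\label{eq:HU}
H^{m(k-1)}(U,\cO)=N_m\qquad(k\ge2),
\end{equation}
and the other groups are zero.
\end{proof}

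\subsection{Characters}
Invariant constructible functions on the spaces $R_{k,e}$ form an algebra under
\[
(g*g')(M)=\int_{M'\subset M}g(M/M')\,g'(M')\,d\chi .
\]
Let $\mathfrak n$ be the positive part of $\widehat{\mathfrak{sl}}_2$. We realize it as the Lie subalgebra of $\mathfrak{sl}_2[u]$ generated by
\[
\la=\begin{pmatrix}0&0\\-u&0\end{pmatrix},\qquad \lb=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
We use the following results of Lusztig and Schofield \cite[\S\S7--10]{Lusztig} and of Riedtmann \cite{Riedtmann}; see also \cite{FMV}.
\begin{itemize}[leftmargin=3em]
\item[(L1)] The map $w\mapsto[\cL_w]$ identifies the enveloping algebra of $\mathfrak n$ with the span $\mathbf U$ of the classes $[\cL_w]$ in the rational Grothendieck groups of constructible complexes. The class of every simple perverse constituent of an $\cL_w$ lies in $\mathbf U$.
\item[(L2)] Taking Euler characteristics of stalks embeds $\mathbf U$ in the algebra of functions.
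\item[(L3)] Elements of $\mathfrak n$ give functions supported on indecomposable modules. Their exponentials satisfy $g(M\oplus M')=g(M)g(M')$.
\end{itemize}

\begin{lemma}\label{lem:Theta}
The function attached to $\Theta(z)$ is $\psi\mapsto(1-z)^{\chi(Y_\psi)}$.
\end{lemma}

\begin{proof}
Let $p_j$, $h_j$ and $q_j$ be the indicator functions of $\cO(j)$, of the indecomposable torsion sheaves of length $j$, and of $\cO(-j-1)[1]$. Thus $p_0=\lb$ and $q_0=\la$. We have
\[
[\la,p_{j-1}]=h_j,\qquad [h_1,p_j]=2p_{j+1},\qquad [q_j,h_1]=2q_{j+1}.
\]
Indeed, by (L3) it suffices to evaluate on indecomposables. For the first product in each commutator, the relevant submodules form $\mathbb A^{j-1}$, $\bP^1$ and $\bP^1$ respectively. For the second product there are none. Hence $p_j$ is the image of $\lp_j$, and as matrices
\[
p_j=u^j\lb,\qquad h_j=u^j\,\mathrm{diag}(1,-1),\qquad q_j=u^j\la .
\]

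Now consider the product
\[
\exp\Bigl(\sum_{j\ge0}p_j\Bigr)*\exp\Bigl(\sum_{j\ge1}\frac{1-z^j}{j}\,h_j\Bigr)*\exp\Bigl((1-z)^2\sum_{j\ge0}q_j\Bigr).
\]
The three factors are supported on modules of the form $\cE$, $\cT$ and $\cN[1]$. On indecomposables they take the values $1$, $1-z$ and $(1-z)^2$. For the outer factors, only the linear term contributes, for reasons of rank. For the middle one, an indecomposable torsion sheaf of length $j$ is uniserial, so the value is the coefficient of $u^j$ in $(1-zu)/(1-u)$. Every module has exactly one filtration with subquotients of these three kinds in this order. By (L3) and \eqref{eq:chi}, the product is the function $(1-z)^{\chi(Y_\psi)}$.

It remains to compare two elements of the pro-unipotent group of $\mathfrak n$. The product above is the matrix
\[
\begin{pmatrix}1&\frac1{1-u}\\0&1\end{pmatrix}
\begin{pmatrix}\frac{1-zu}{1-u}&0\\0&\frac{1-u}{1-zu}\end{pmatrix}
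\begin{pmatrix}1&0\\-\frac{(1-z)^2u}{1-u}&1\end{pmatrix},
\]
while $\Theta(z)$ is the matrix
\[
\begin{pmatrix}1&0\\-(1-z)u&1\end{pmatrix}
\begin{pmatrix}1&\frac1{1-zu}\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-(z^2-z)u&1\end{pmatrix}.
\]
Both are equal to $\dfrac1{1-zu}\begin{pmatrix}1-z^2u&1\\-(1-z)^2u&1-u\end{pmatrix}$.
\end{proof}

\begin{prop}\label{prop:symbolU}
For $k\ge1$, the complex $H^p(U,\cO)[-p]$ has symbol $\sum_{m(k-1)=p}\Theta^{k,e}_m$.
\end{prop}

\begin{proof}
Call a complex \emph{spherical} if all its simple perverse constituents occur in complexes $\cL_w$. Such complexes are closed under cones. They are closed under induction, by the decomposition theorem and the identity $\Ind(\cL_w\boxtimes\cL_{w'})=\cL_{ww'}$.

Let $U'\subset R$ be the locus where $\cE=0$. We show that $\bC_U$ and $\bC_{U'}$ are spherical, for all $k$, by the recursion of \cite{Reineke} on $\dim A+\dim B$. Stratify $R$ by the dimension vector of $\cT\oplus\cN[1]$. One stratum is $U$ if $k>0$, or $U'$ if $k\le0$. The constant sheaf of every other stratum is $\Ind(\bC_U\boxtimes\bC_{U'})$ for smaller dimension vectors. Finally, $\bC_R$ is a summand of $\cL_{\la^e\lb^{e+k}}$. This proves the claim.

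Let $K$ be the shifted perverse cohomology sheaf of $\bC_U$ with $\cM(K)=H^p(U,\cO)[-p]$. It is spherical, so $[K]\in\mathbf U$ by (L1). By the proof of Theorem~\ref{thm:pencil}, its function is
\[
\psi\mapsto\sum_{m(k-1)=p}(-1)^m\binom{\chi(Y_\psi)}{m}.
\]
By (L2) and Lemma~\ref{lem:Theta}, $[K]$ is the image of $\sum_{m(k-1)=p}\Theta^{k,e}_m$. Lemma~\ref{lem:ind}(i) finishes the proof; it also shows that the constituents of spherical complexes have finite multiplicities.
\end{proof}

\section{Two line bundles of consecutive degrees}\label{sec:two}
We now pass from $U\times F$ to $\Omega$, and prove the theorems about $\cA$ and $\cB$.

\subsection{Inclusion--exclusion over subspaces}
Let $\Gr$ be the variety of graded subspaces $\Lambda=A'\oplus B'$ of $A\oplus B$. Let $\Gr_\gamma$ be its component of codimension $\gamma=(\gamma_A,\gamma_B)$. Put $F(\Lambda)=A'\otimes V_1\oplus B'\otimes V_0$. For $\phi\in F$, let $\langle\phi\rangle$ be the smallest $\Lambda$ with $\phi\in F(\Lambda)$. Let $F_\gamma\subset F$ be the locus where $\langle\phi\rangle\in\Gr_\gamma$. For any variety $X$, consider the projections
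\[
X\times\Gr_\gamma\xleftarrow{\ q_\gamma\ }\{(x,\Lambda,\phi):\phi\in F(\Lambda)\}\xrightarrow{\ \mu_\gamma\ }X\times F,
\]
and set $\Phi_\gamma=R\mu_{\gamma*}q_\gamma^*$.

\begin{lemma}\label{lem:small}
Suppose $n_1\ge\dim A$ and $n_0\ge\dim B$. Then $\Phi_\gamma[\dim F(\Lambda)]$ is exact for the perverse $t$-structures. It sends a simple perverse sheaf to a simple one whose support has its generic point in $X\times F_\gamma$.
\end{lemma}

\begin{proof}
The map $\mu_\gamma$ is an isomorphism over $X\times F_\gamma$. The rest of its image consists of the strata $X\times F_{\gamma+\delta}$ with $\delta\ge0$ and $\delta\ne0$. Over such a stratum the fibers have dimension $\delta_A\gamma_A+\delta_B\gamma_B$. The preimage of the stratum is smooth over $X\times\Gr_\gamma$, and has the strictly larger codimension
\[
\delta_A(n_1-\dim A+\gamma_A+\delta_A)+\delta_B(n_0-\dim B+\gamma_B+\delta_B).
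\]
So if $K$ is perverse, the restriction of $\Phi_\gamma K[\dim F(\Lambda)]$ to the stratum lies in negative perverse degrees. By Verdier duality, its $!$-restriction lies in positive perverse degrees. Hence the complex is the intermediate extension from $X\times F_\gamma$ \cite[\S\S1.4, 2.1]{BBD}. There it is the pullback of $K$ by a smooth surjection with connected fibers, which preserves simplicity.
\end{proof}

We will use this lemma as follows. Suppose $J$ is a successive extension of complexes $\Phi_\gamma K_\gamma$, one for each $\gamma$. Different terms have no simple constituent in common. So all connecting maps in perverse cohomology vanish, and
\begin{equation}\label{eq:nocancel}
{}^p\cH^i(J)\text{ is a successive extension of the }{}^p\cH^i(\Phi_\gamma K_\gamma).
\end{equation}

Now let $D\subset X\times\Gr$ be a closed family of proper subspaces, stable under passing to smaller subspaces. Put
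\[
\Omega_D=\{(x,\phi)\in X\times F:(x,\langle\phi\rangle)\notin D\}.
\]
For a chain $\sigma=(\gamma_1>\dots>\gamma_s)$ in the product order, let $D_\sigma$ be the variety of tuples $(x,\Lambda_1\subset\dots\subset\Lambda_s)$ with $\Lambda_i\in\Gr_{\gamma_i}$ and $(x,\Lambda_s)\in D$. For $\gamma\ne0$, take the chains with $\gamma_1=\gamma$ and push the sheaves $\bC_{D_\sigma}[-s]$ forward to $X\times\Gr_\gamma$, using Godement resolutions. The alternating sums of pullback maps form a double complex. Let $K_\gamma$ be its total complex, and put $K_0=\bC_X$.

These complexes do not depend on $V_0$ and $V_1$. They commute with base change in $X$. For $\gamma\ne0$ they are supported on $D$. Write $K_{\rm top}$ for the one attached to the zero subspace. By proper base change, the restriction of $K_\gamma$ to $X\times\{\Lambda\}$ is the complex $K_{\rm top}$ for $(A\oplus B)/\Lambda$ and the induced family of subspaces.

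\begin{lemma}\label{lem:mobius}
\leavevmode
\begin{itemize}[leftmargin=2em]
\item[(i)] $\bC_{\Omega_D}$ is a successive extension of the complexes $\Phi_\gamma K_\gamma$.
\item[(ii)] Suppose $X$ is a point and $D$ is stable under adding a fixed graded line $\ell$. Then $K_{\rm top}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $Z_\sigma\to D_\sigma$ be the vector bundle with fiber $F(\Lambda_1)$, and let $Z_\emptyset=X\times F$. Form the total complex $J$ of the pushforwards of the $\bC_{Z_\sigma}[-s]$ to $X\times F$, over all chains. Over $\Omega_D$ only the empty chain contributes. Let $(x,\phi)\notin\Omega_D$, with $\phi\in F_\gamma$. The fiber of $Z_\sigma$ over this point is empty unless $\sigma=\emptyset$ or $\gamma_1\le\gamma$. If such a chain does not contain $\gamma$, then adjoining $\gamma$ does not change the fiber. So the stalk of $J$ is the cone of a quasi-isomorphism, and $J=\bC_{\Omega_D}$. Filter $J$ by the first entry of the chain. By proper base change the graded pieces are the $\Phi_\gamma K_\gamma$.

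(ii) We are free to take $n_0$ and $n_1$ large. The set $\Omega_D$ is invariant under translation by $F(\ell)\ne0$. So no simple constituent of $\bC_{\Omega_D}$ is supported at the origin. But $\Phi_{\rm top}K_{\rm top}$ is $K_{\rm top}$ placed at the origin, so it vanishes by \eqref{eq:nocancel}.
\end{proof}

\subsection{Filtration by the kernel}
Take $X=U$, so that $A=H^0(\cE(-1))$ and $B=H^0(\cE)$. For a subspace $\Lambda$, let $\cG_\Lambda\subset\cE$ be the saturation of the image of
\[
A'\otimes\cO(1)\oplus B'\otimes\cO\to\cE .
\]
Let $D$ be the closed locus where $\cG_\Lambda\ne\cE$. A map $S\to V$ is injective exactly when its dual is generically surjective, so $\Omega_D=\Omega$. We extend all complexes by zero from $U$ to $R$. Let $\kappa_{k,e}$ be the resulting complex $K_{\rm top}$ on $R_{k,e}$, and put $\kappa_{0,0}=\bC$.

\begin{prop}\label{prop:filtration}
The sheaf $\bC_\Omega$ on $W$ is a successive extension of the complexes
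\[
J_{\rho,f}=\Ind\bigl(\kappa_{\rho,f}\boxtimes\bC_{U_{k-\rho,e-f}}\boxtimes\bC_{F'}\bigr),
\]
one for each admissible pair. Here $J_{\rho,f}=\Phi_\gamma K_\gamma$ with $\gamma=(f,f+\rho)$.
\end{prop}

\begin{proof}
The term $\gamma=0$ of Lemma~\ref{lem:mobius}(i) is $J_{0,0}=\bC_{U\times F}$. Let $(\psi,\Lambda)\in D$, and put
\[
\Lambda^{\rm sat}=H^0(\cG_\Lambda(-1))\oplus H^0(\cG_\Lambda).
\]
Suppose $\Lambda\ne\Lambda^{\rm sat}$, and choose a graded line $\ell\subset\Lambda^{\rm sat}$ outside $\Lambda$. Then $\cG_{\Lambda'+\ell}=\cG_{\Lambda'}$ for every $\Lambda'\supset\Lambda$. By Lemma~\ref{lem:mobius}(ii), the stalk of $K_\gamma$ at $(\psi,\Lambda)$ is zero.

The bundle $\cG_\Lambda$ is generically generated by sections, so it is globally generated and $H^1(\cG_\Lambda(-1))=0$. Hence $\Lambda=\Lambda^{\rm sat}$ holds exactly when $\Lambda$ is a submodule of $M$ and both $\Lambda$ and $M/\Lambda$ are bundles. The rank and degree $(\rho,f)$ of $\cE/\cG_\Lambda$ then form an admissible pair with $\rho>0$, and $\gamma=(f,f+\rho)$. A subspace containing $\Lambda$ generically generates $\cE$ if and only if its image generically generates $\cE/\cG_\Lambda$. So on this locally closed locus, $K_\gamma$ is pulled back from $\kappa_{\rho,f}$. Therefore $\Phi_\gamma K_\gamma=J_{\rho,f}$, and the other $K_\gamma$ vanish.
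\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alld}]
For $\rho>0$, formula \eqref{eq:c} gives $c_{\rho,f}\ge r+d+1$. The complement of $\Omega$ in $U\times F$ lies in the union of the images of the corresponding varieties $\widetilde W$. So it has codimension at least $r+d+1$, and
\begin{equation}\label{eq:restrict}
\bigl(H^p(U\times F,\cO)\otimes E\bigr)^G\to\bigl(H^p(\Omega,\cO)\otimes E\bigr)^G
\end{equation}
is an isomorphism in case (i). In case (ii), the weights of $\lambda_{\rho,f}$ on $E$ are at most $r+d$. By Lemma~\ref{lem:ind}(iii), $(\cM(J_{\rho,f})\otimes E)^G$ is acyclic for $\rho>0$. So \eqref{eq:restrict} is an isomorphism for all $p$. Now apply \eqref{eq:descent}, Proposition~\ref{prop:symbolU}, and Lemma~\ref{lem:ind}(ii) with $(\rho,f)=(0,0)$.
\end{proof}

\subsection{Serre duality}
The complexes $\kappa_{k,e}$ are the last unknown ingredient.

\begin{prop}\label{prop:kappa}
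Let $k\ge1$. The $\cD$-module $\cH^i\cM(\kappa_{k,e})$ is nonzero exactly when $i=-k^2-l(k-1)$ for some $0\le l\le2e$. Placed in degree $i$, it has symbol $\sum_l\bar\Theta^{k,e}_l$, summed over these $l$.
\end{prop}

\begin{proof}
Write $N^i=\cH^i\cM(\kappa_{k,e})$. It does not depend on $V$, so we may fix $k,e,i$ and take $n_0=n_1$ large. By Lemma~\ref{lem:small}, $\cM(J_{\rho,f})$ lies in degrees at bounded distance from $c_{\rho,f}$. We have $c_{0,0}=0$ and $c_{k,e}=\dim F$. For $0<\rho<k$, the distance from $c_{\rho,f}$ to both of these numbers tends to infinity. Therefore, with $p=-k^2-i$,
\begin{align*}
H^{\dim F+i}(\Omega,\cO)&=N^i\otimes\Sym F\otimes\det F,\\
H^{p}(\Omega,\cO)&=H^{p}(U,\cO)\otimes\Sym F^\vee .
\end{align*}
The two degrees add up to $\dim\quot_d$. Apply Serre duality to $\cV_{E\otimes\det F^\vee}$, and take invariants under the scalars of $V$. This removes the symmetric algebras, and gives an isomorphism of $\mathrm{SL}_2$-representations
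\[
(N^i\otimes E)^G\cong\Bigl(\bigl(H^p(U,\cO)\otimes E^\vee\otimes\det R^\vee\bigr)^G\Bigr)^\vee .
\]
The first assertion now follows from Theorem~\ref{thm:pencil}.

Invert all variables in \eqref{eq:integrand}, omitting the factors with $x$ and $y$. Since $\dim R$ is even, the dual of $I_{E^\vee\otimes\det R^\vee}(w)$ is $I_E(w^{\rm rev})$, where $w^{\rm rev}$ is $w$ read backwards. The words here have length $|w|=2e+k$, which has the parity of $i+p$. By Proposition~\ref{prop:symbolU}, the symbol of $N^i[-i]$ is obtained from $\sum_{l(k-1)=p}\Theta_l^{k,e}$ by the map $w\mapsto(-1)^{|w|}w^{\rm rev}$. This map is the antipode of the free algebra. It sends $\Theta(z)$ to $\Theta(z)^{-1}$, because $\Theta(z)$ is a product of exponentials of Lie elements.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We claim that $H^p(\Omega,\cO)$ is a successive extension of the $\cD$-modules
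\begin{equation}\label{eq:pieces}
\Ind\Bigl(\cH^i\cM(\kappa_{\rho,f})\boxtimes H^j(U_{k-\rho,e-f},\cO)\boxtimes\cO_{F'}\Bigr)[c_{\rho,f}],\qquad c_{\rho,f}+i+j=p .
\end{equation}
Part of the claim is that each complex \eqref{eq:pieces} is concentrated in degree zero, and is nonzero when its factors are.

The claim implies the theorem. By Proposition~\ref{prop:kappa} and Theorem~\ref{thm:pencil}, the factors are nonzero exactly when
\[
i=-\rho^2-l(\rho-1),\qquad j=m(k-\rho-1)
\]
for an index $(\rho,f,l,m)$. By \eqref{eq:c}, the sum $c_{\rho,f}+i+j$ is then the degree \eqref{eq:degree}. The characters are given by Propositions~\ref{prop:symbolU} and~\ref{prop:kappa} together with Lemma~\ref{lem:ind}(ii). We prove the claim in two cases.

\medskip
\noindent\textbf{Case 1:} Suppose $n_1\ge e$. Lemma~\ref{lem:small} applies with $X=R$. The claim follows from Proposition~\ref{prop:filtration} and \eqref{eq:nocancel}.

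\medskip
\noindent\textbf{Case 2:} Suppose $k\le2$. We apply Lemma~\ref{lem:small} to the graded space $0\oplus B$, with $X=R\times(A\otimes V_1)$. This needs only $n_0\ge e+k$. Write $\Phi^B_h$ for the resulting functors, where $h=\codim B'$. Forgetting $A'$ first and $B'$ afterwards gives
\[
J_{\rho,f}=\Phi^B_{f+\rho}K'_{\rho,f}
\]
for a complex $K'_{\rho,f}$. As $k\le2$, the number $f+\rho$ determines the admissible pair. So \eqref{eq:nocancel} holds again. For the pairs $(0,0)$ and $(k,e)$ the map $\mu$ is a closed embedding, and \eqref{eq:pieces} has the required properties.

There remains $k=2$, $\rho=1$. The variety $U_{1,f}$ is a single orbit with stabilizer $\bC^*$, so it is affine. Any nonzero subspace generically generates a line bundle, so $\kappa_{1,f}=\bC_{U_{1,f}}[-1]$. Thus there is a single term \eqref{eq:pieces}, and $K'_{1,f}=Rg_!\bC_Z[-1]$. Here $Z$ is the smooth variety of triples $(\psi,\Lambda,\phi_1)$, where $\Lambda$ and $M/\Lambda$ are line bundles and $\phi_1\in A'\otimes V_1$, and $g$ forgets $A'$. The map $g$ is injective, since $A'$ is the largest subspace that $\psi$ maps into $B'$. If $g$ is also affine, then $Rg_!\bC_Z[\dim Z]$ is perverse by \cite[Corollaire~4.1.3]{BBD}, and we are done.

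The source and target of $g$ are homogeneous bundles over a Grassmannian of $B$. So it suffices to show that the fiber of $Z$ over one subspace $B'$ is affine. This fiber is $\GL(A)\times^{P_A}Z'$, where $P_A$ is the stabilizer of $A'$ and
\[
Z'=U_{1,f}\times U_{1,e-f}\times\Hom\bigl(\bar A,B'\otimes H^0(\cO(1))\bigr)\times(A'\otimes V_1).
\]
Over the affine variety $U_{1,e-f}$, the subbundle $A'\subset B'\otimes H^0(\cO(1))$ has a $\GL(A')$-invariant complement. Let $Z''\subset Z'$ be the closed subvariety where the third coordinate takes values in this complement. The unipotent radical of $P_A$ translates that coordinate by $\Hom(\bar A,A')$. Hence $Z'=P_A\times^{L_A}Z''$, with $L_A=\GL(\bar A)\times\GL(A')$. The fiber is therefore $\GL(A)\times^{L_A}Z''$. This is the quotient of an affine variety by a free action of a reductive group, so it is affine. \qed

\section{Multiple line bundles}
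\subsection{Proof of Theorem~\ref{thm:multi}}
For $\deg L\ge0$, consider the complex of trivial bundles on $W$
\[
C_L=\bigl[A\otimes H^0(L(-1))\xrightarrow{\ \psi\ }B\otimes H^0(L)\bigr],
\]
in degrees $-1$ and $0$. For $\deg L=-1$ put $C_L=A$. Let
\[
E^\bullet=\bigotimes_i\bS^{\nu^i}C_{L_i}
\]
be the tensor product of Schur complexes, as in \cite[Section~5.1]{GLS}. It lies in degrees $\le0$, and its terms are polynomial representations of $G$ of degree at most $e+2k$. Let $W^\circ\subset W$ be the open set where $\cN=0$. There the differential of each $C_L$ is injective on fibers, so $E^\bullet$ resolves a vector bundle. On $\Omega$ this bundle descends to the one in the theorem.

Apply \eqref{eq:restrict} to each term of $E^\bullet$. The cohomology we want is then that of a successive extension of the complexes
\[
T_m[-m(k-1)],\qquad T_m=\bigl((N_m\boxtimes\cO_F)\otimes_{\cO_W}E^\bullet\bigr)^G ,
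\]
in which smaller $m$ give subobjects. It suffices to show that $T_m$ has cohomology only in degree zero. The connecting maps then vanish as in the proof of Theorem~\ref{thm:pencil}, and Proposition~\ref{prop:symbolU} gives the characters.

Clearly $T_m$ lies in degrees $\le0$. For the other bound we show that
\begin{equation}\label{eq:open}
T_m\simeq R\Gamma\bigl(W^\circ,(N_m\boxtimes\cO_F)\otimes E^\bullet\bigr)^G .
\end{equation}
The right side is the cohomology of a sheaf, so it lies in degrees $\ge0$.

Stratify $W\setminus W^\circ$ by the dimension vector $(f,f-\rho)$ of the submodule $\cN[1]$, where $1\le\rho\le f$. Let $\lambda$ have weight $1$ on a graded subspace of this dimension and weight $0$ on a complement. By Section~\ref{sec:kron}, the stratum is homeomorphic to the part of $\widetilde W$ over an open subset of $W_0$. For this cocharacter,
\[
c=k(f+\rho)+\rho^2+\rho e>e+2k .
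\]
We have $\Ext^1(\cE\oplus\cT,\cN[1])=0$, so the pencils in one fiber over that open subset lie in a single orbit of the unipotent radical of $P$. The cohomology sheaves of $\wedge^m\tau$ are $G$-equivariant. Hence they are constant along these affine spaces, and on the stratum they are pulled back from $W_0$.

The cone of the restriction map $N_m\boxtimes\cO_F\to R\Gamma(W^\circ,N_m\boxtimes\cO_F)$ is therefore a successive extension of shifts of complexes $\Ind N$ for such $\lambda$. The weights of $\lambda$ on $E^\bullet$ are at most $e+2k$. Lemma~\ref{lem:ind}(iii) now gives \eqref{eq:open}. \qed

\subsection{Examples}
\begin{example}
Let $V$ be trivial, $k=2$ and $n\ge d+2$. Then $\quot_d$ compactifies the space of degree $d$ maps to $\Gr(2,n)$, and has dimension $D=nd+2(n-2)$. By Theorem~\ref{thm:main}, the degrees in which some $\bS^\alpha\cA\otimes\bS^\beta\cB$ has cohomology are exactly
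\[
0,1,\dots,2d;\qquad d+j(n-2)\ \text{ for }1\le j\le d+1;\qquad D-2d,\dots,D .
\]
\end{example}

\begin{example}
Let $V$ be trivial, $k=2$, $d=1$ and $E=A^{\otimes2}$. Write $\lb^{(j)}=\lb^j/j!$. Comparing functions as in (L2), we may replace $\Theta_1^{2,1}$ by $\lb^{(3)}\la-\lb^{(2)}\la\lb$. Expanding \eqref{eq:integrand} gives
\[
I_E(\lv\lb^{(3)}\la)=0,\qquad I_E(\lv\lb^{(2)}\la\lb)=(t^2+1+t^{-2})\sum_{s<s'}x_s^{-1}x_{s'}^{-1}.
\]
Hence $H^1(\quot_1,\cA^{\otimes2})\cong\Sym^2\bC^2\otimes\wedge^2V_0^\vee$ by Theorem~\ref{thm:alld}. This can be checked directly. Here $\quot_1=\bP(Q\otimes\bC^2)$, where $Q$ is the universal quotient bundle on $\bP(V_0)$, and $\cA=\cO(1)$. The group comes from $H^1(\bP(V_0),\Sym^2Q^\vee)=\wedge^2V_0^\vee$.
\end{example}

\begin{thebibliography}{RWW}

\bibitem[Bei]{Bei} A.~Beilinson, \emph{Coherent sheaves on $\bP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

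\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[Bot]{Bott} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. \textbf{66} (1957), 203--248.

\bibitem[DH]{DH} R.~Das and S.~Howe, \emph{Cohomological and motivic inclusion-exclusion}, arXiv:2204.04165.

\bibitem[FMV]{FMV} I.~Frenkel, A.~Malkin and M.~Vybornov, \emph{Affine Lie algebras and tame quivers}, Selecta Math. \textbf{7} (2001), 1--56.

\bibitem[GLS]{GLS} A.~Gautam, F.~Lin and S.~Sinha, \emph{A Borel--Weil--Bott theorem for Quot schemes on $\bP^1$}, arXiv preprint, November 2025.

\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math. 236, Birkh\"auser, 2008.

\bibitem[Kru]{Krug} A.~Krug, \emph{Extension groups of tautological bundles on punctual Quot schemes of curves}, arXiv:2305.17124.

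\bibitem[LP]{LP} A.~C.~L\H{o}rincz and M.~Perlman, \emph{Equivariant $\cD$-modules on $2\times2\times n$ hypermatrices}, arXiv:2309.07697.

\bibitem[Lus]{Lusztig} G.~Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem[MN]{MN} A.~Marian and A.~Negu\c{t}, \emph{Derived categories of Quot schemes on smooth curves and tautological bundles}, arXiv:2411.08695.

\bibitem[MOS]{MOS} A.~Marian, D.~Oprea and S.~V~Sam, \emph{On the cohomology of tautological bundles over Quot schemes of curves}, arXiv:2211.03901.

\bibitem[OS]{OS} D.~Oprea and S.~Sinha, \emph{Euler characteristics of tautological bundles over Quot schemes of curves}, arXiv:2207.01675.

\bibitem[Rai]{Raicu} C.~Raicu, \emph{Characters of equivariant $\cD$-modules on spaces of matrices}, arXiv:1507.06621.

\bibitem[RWW]{RWW} C.~Raicu, J.~Weyman and E.~E.~Witt, \emph{Local cohomology with support in ideals of maximal minors and sub-maximal Pfaffians}, arXiv:1305.1719.

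\bibitem[Rei]{Reineke} M.~Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. \textbf{152} (2003), 349--368.

\bibitem[Rie]{Riedtmann} C.~Riedtmann, \emph{Lie algebras generated by indecomposables}, J. Algebra \textbf{170} (1994), 526--546.

\bibitem[SZ]{SZ} S.~Sinha and M.~Zhang, \emph{Quantum $K$-invariants via Quot schemes II}, arXiv:2410.23486.

\bibitem[Str]{Stromme} S.~A.~Str\o mme, \emph{On parametrized rational curves in Grassmann varieties}, in: Space curves (Rocca di Papa, 1985), Lecture Notes in Math. 1266, Springer, 1987, 251--272.

\bibitem[Tel]{Teleman} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000), 1--43.

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Local cohomology of modules of covariants}, Adv. Math. \textbf{144} (1999), 161--220.

\bibitem[Vas]{Vas} V.~A.~Vassiliev, \emph{Complements of discriminants of smooth maps: topology and applications}, Transl. Math. Monogr. 98, Amer. Math. Soc., 1992.

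\bibitem[Wit]{Witt} E.~E.~Witt, \emph{Local cohomology with support in ideals of maximal minors}, arXiv:1110.1095.

\end{thebibliography}

\end{document}
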